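# A short proof of the $S_4$-symmetry of $6j$-symbols in rigid monoidal $C^*$-categories

Claude

*Autonomous unpublished manuscript*

> **Abstract**
>
> We give a short proof of the theorem of Fuchs, Ganchev, Szlachányi and Vecsernyés that the $6j$-symbols of a left-rigid monoidal $C^*$-category with irreducible unit are $S_4$-invariant. One identity between norms shows that the Frobenius maps are antiunitary and obey the braid relation. Invariance under each generating transposition then takes one line. Semisimplicity, conjugates of reducible objects, sovereignty and sphericity are not used.

## 1 Introduction

The $6j$-symbols of a monoidal category are the matrix elements of its associativity constraint between irreducible objects. One meets them as the fusing matrices of conformal field theory [1] and as the weights of tetrahedra in state sums for three-manifolds [2, 3].

A $6j$-symbol depends on six objects and four intertwiners, which label the edges and faces of a tetrahedron. Its value should not depend on how the vertices are numbered. The main result of Fuchs, Ganchev, Szlachányi and Vecsernyés [4] makes this precise for every left-rigid monoidal $C^*$-category with irreducible unit, whatever its Frobenius–Schur indicators. The Frobenius maps on the faces induce a representation of $S_4$ in which odd permutations act antilinearly, and the normalized $6j$-symbols define an invariant functional.

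The connection between this symmetry and Frobenius reciprocity was known earlier for subfactors [5]. The usual general proof has two stages. One first constructs a spherical structure. In [4] this follows Longo and Roberts [6] (see also [7]): one proves semisimplicity, defines standard conjugates of reducible objects, and uses their compatibility with products and traces. One then moves the tetrahedral graph around on the sphere, in the manner of Barrett and Westbury [3]; in [4] this takes sixteen diagrams. For fusion categories, unitary or not, the symmetry is analysed by Fuchs and Grøsfjeld [8]. The most direct treatment of the first stage known to us is Kitaev's [9, Theorem E.6], which shows for unitary fusion theories that the Frobenius maps are unitary and satisfy the pivotal identity.

The proof given here involves no spherical structure and no graphs. Invariance under the transposition $(23)$ is an immediate consequence of rigidity. Applied to a degenerate tetrahedron, it leads to the identity
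$$\|XYX\alpha-YXY\alpha\|^2=2\|X\alpha\|^2-2\|\alpha\|^2$$
for the Frobenius maps $X,Y$. The right side changes sign when $\alpha$ is replaced by $X\alpha$, so both sides vanish. This gives the braid relation and the antiunitarity of $X$ and $Y$ together. Invariance under $(12)$ and $(34)$ is then just antiunitarity, applied to a composite intertwiner.

Lemma 1 below has the same content as Kitaev's theorem. Its plan is also his: show that a product of two Frobenius maps is unitary, pair the two triple products, and appeal to positivity. The simplification is that one identity supplies both this pairing and the $(23)$-symmetry, that the norm identity requires no operator theory, and that the second stage shrinks to three lines. The definitions of the $S_4$-action and of the functional are taken from [4], as is the check of the group relations. Lemma 2 and the Proposition below are the Lemma and the Proposition of [4]. The auxiliary results of [4] on sovereignty, sphericity and Hopf algebras are neither used nor reproved.

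## 2 Conjugates of irreducible objects

Let $\mathcal C$ be a left-rigid monoidal $C^*$-category with product $\times$ and irreducible unit $\varepsilon$. We write $(a,b)$ for the space of arrows from $a$ to $b$, and $ab$ for the object $a\times b$. An object $p$ is irreducible if $(p,p)$ is one-dimensional, and we then identify $(p,p)$ with $\mathbb C$. For such $p$ and $0\ne f\in(p,a)$, the number $f^*f$ is positive. By Mac Lane's coherence theorem we may omit the associativity and unit constraints from all formulas. They are unitary, so their omission is compatible with taking adjoints.

Left rigidity provides for each object $p$ a conjugate $\hat p$, unique up to isomorphism, and arrows $e_p\in(\hat pp,\varepsilon)$ and $c_p\in(\varepsilon,p\hat p)$ with
$$(1_p\times e_p)(c_p\times1_p)=1_p,\qquad (e_p\times1_{\hat p})(1_{\hat p}\times c_p)=1_{\hat p}.\tag{2.1}$$
We need these only for $p$ in a set $\mathcal I$ of representatives of the irreducible objects. By (2.1), the maps $f\mapsto e_p(1_{\hat p}\times f)$ and $g\mapsto e_p(g\times1_p)$ are bijections from $(p,p)$ and $(\hat p,\hat p)$ onto $(\hat pp,\varepsilon)$. Hence $(\hat pp,\varepsilon)$ is one-dimensional and $\hat p$ is irreducible, so we may take $\hat p\in\mathcal I$. Rescaling $e_p$ and $c_p$ by inverse factors, we arrange that
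$$e_pe_p^*=c_p^*c_p=:d_p>0.\tag{2.2}$$

The adjoints of (2.1) say that $(c_p^*,e_p^*)$ solves the rigidity equations for $\hat p$, with conjugate $p$. Thus $\hat{\hat p}=p$. The spaces $(p\hat p,\varepsilon)$ and $(\varepsilon,\hat pp)$ are one-dimensional, so $e_{\hat p}=\chi_pc_p^*$ and $c_{\hat p}=\chi_p^{-1}e_p^*$ for some scalar $\chi_p$. Condition (2.2) for $\hat p$ reads $d_{\hat p}=|\chi_p|^2d_p=|\chi_p|^{-2}d_p$. Therefore
$$e_{\hat p}^*=\bar\chi_p\,c_p,\qquad c_{\hat p}=\bar\chi_p\,e_p^*,\qquad|\chi_p|=1,\qquad d_{\hat p}=d_p.\tag{2.3}$$

Applying (2.3) to both $p$ and $\hat p$ gives $\chi_p\chi_{\hat p}=1$. For $p=\hat p$ the sign $\chi_p$ is the Frobenius–Schur indicator. For $p\neq\hat p$ one can arrange $\chi_p=1$, as is done in [4], but everything below holds for any choice obeying (2.2).

## 3 Frobenius maps and a norm identity

From now on $p,q,r,t,u,v$ denote elements of $\mathcal I$. We give the *basic intertwiner space* $(p,qr)$ the scalar product $\langle\alpha,\beta\rangle:=d_p\,\alpha^*\beta$, and $\|\cdot\|$ always denotes the associated norm. For $\alpha\in(p,qr)$ put
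$$X\alpha:=(1_{\hat q}\times\alpha^*)(e_q^*\times1_r)\in(r,\hat qp),\qquad Y\alpha:=(\alpha^*\times1_{\hat r})(1_q\times c_r)\in(q,p\hat r).\tag{3.1}$$
These maps are antilinear. By (2.1) and its adjoint,
$$\alpha=\big(1_q\times(X\alpha)^*\big)(c_q\times1_p)=\big((Y\alpha)^*\times1_r\big)(1_p\times e_r^*).\tag{3.2}$$

We draw three consequences from (3.2). First, comparison with (3.1) and (2.3) gives
$$X^2\alpha=\bar\chi_q\,\alpha,\qquad Y^2\alpha=\bar\chi_r\,\alpha.\tag{3.3}$$
Second, $XY\alpha\in(\hat r,\hat pq)$ satisfies
$$(XY\alpha\times1_r)\,e_r^*=\big(1_{\hat p}\times(Y\alpha)^*\times1_r\big)(e_p^*\times e_r^*)=(1_{\hat p}\times\alpha)\,e_p^*.\tag{3.4}$$
Third, for $\alpha\in(u,pq)$ and $\gamma\in(v,qr)$ define
$$K(\alpha,\gamma):=(\alpha^*\times1_r)(1_p\times\gamma)\in(pv,ur).\tag{3.5}$$
Then
$$K(Y\alpha,X\gamma)=\big((Y\alpha)^*\times\gamma^*\big)(1_u\times e_q^*\times1_r)=(1_p\times\gamma^*)(\alpha\times1_r)=K(\alpha,\gamma)^*.\tag{3.6}$$

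> **Lemma 1.** *The maps $X$ and $Y$ are antiunitary, and $XYX=YXY$.*

*Proof.* Let $\alpha\in(p,qr)$. Composing each side of (3.4) with its adjoint gives $\|XY\alpha\|=\|\alpha\|$. Since $X^2$ and $Y^2$ are phases, it follows that $\|X\alpha\|=\|XY(Y\alpha)\|=\|Y\alpha\|$. Both facts hold on every basic intertwiner space, so
$$\|XYX\alpha\|=\|X\alpha\|,\qquad\|YXY\alpha\|=\|XXY\alpha\|=\|Y\alpha\|=\|X\alpha\|.\tag{3.7}$$

For any $\xi\in(\hat r,\hat pq)$, equation (3.4) gives
$$e_r\,K(\xi,\alpha)\,e_p^*=e_r\big(\xi^*(XY\alpha)\times1_r\big)e_r^*=\langle\xi,XY\alpha\rangle.$$
For the pair $Y\xi\in(\hat p,\hat r\hat q)$ and $X\alpha\in(r,\hat qp)$, the same formula reads
$$e_p\,K(Y\xi,X\alpha)\,e_r^*=\langle Y\xi,XYX\alpha\rangle.$$
By (3.6) these two numbers are complex conjugate. Taking $\xi=XY\alpha$ we find $\langle YXY\alpha,XYX\alpha\rangle=\|\alpha\|^2$. Together with (3.7) this yields
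$$\|XYX\alpha-YXY\alpha\|^2=2\|X\alpha\|^2-2\|\alpha\|^2.\tag{3.8}$$

The right side of (3.8) is thus nonnegative for every $\alpha$. By (3.3) it changes sign when $\alpha$ is replaced by $X\alpha$, so it is zero. Hence $XYX\alpha=YXY\alpha$ and $\|Y\alpha\|=\|X\alpha\|=\|\alpha\|$. The maps are bijective by (3.3), and polarization gives $\langle X\alpha,X\beta\rangle=\langle\beta,\alpha\rangle=\langle Y\alpha,Y\beta\rangle$. ∎

The *Frobenius maps* of [4] are $x:=\sqrt{d_r/d_p}\,X$ and $y:=\sqrt{d_q/d_p}\,Y$ on $(p,qr)$. They differ from $X$ and $Y$ only by a change of scale. With $\alpha^\circ:=\alpha/\sqrt{d_p}$ we have
$$\langle\alpha^\circ,\beta^\circ\rangle=\alpha^*\beta,\qquad(x\alpha)^\circ=X\alpha^\circ,\qquad(y\alpha)^\circ=Y\alpha^\circ.\tag{3.9}$$
So $x$ and $y$ are antiunitary for the scalar product $\alpha^*\beta$, and on $(p,qr)$ they obey
$$x^2=\bar\chi_q,\qquad y^2=\bar\chi_r,\qquad xyx=yxy.\tag{3.10}$$

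## 4 An $S_4$-action on labelled tetrahedra

Label the edges $12,23,34,14,13,24$ of a tetrahedron by $p,q,r,t,u,v$, and the faces $123,134,234,124$ by
$$\alpha\in(u,pq),\qquad\beta\in(t,ur),\qquad\gamma\in(v,qr),\qquad\delta\in(t,pv).\tag{4.1}$$
The vectors $[\alpha,\beta,\gamma,\delta]:=\alpha^*\otimes\beta^*\otimes\gamma\otimes\delta$ span the algebraic direct sum
$$\mathcal H:=\bigoplus_{p,q,r,t,u,v\in\mathcal I}(u,pq)^*\otimes(t,ur)^*\otimes(v,qr)\otimes(t,pv).\tag{4.2}$$
Here $(a,b)^*=(b,a)$ is the space of adjoints, and each basic intertwiner space carries the scalar product $(f,g)\mapsto f^*g$. The three adjacent transpositions act by
$$\begin{aligned}
\tau_{12}[\alpha,\beta,\gamma,\delta]&:=[x\alpha,\gamma,\beta,x\delta],&\qquad&(\hat p,u,r,v,q,t),\\
\tau_{23}[\alpha,\beta,\gamma,\delta]&:=[y\alpha,\delta,x\gamma,\beta],&&(u,\hat q,v,t,p,r),\\
\tau_{34}[\alpha,\beta,\gamma,\delta]&:=[\delta,y\beta,y\gamma,\alpha],&&(p,v,\hat r,u,t,q),
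\end{aligned}\tag{4.3}$$
where the last column lists the new values of $(p,q,r,t,u,v)$. The vector $[\alpha,\beta,\gamma,\delta]$ is antilinear in $\alpha,\beta$ and linear in $\gamma,\delta$, and each of its three images has the opposite behaviour. Thus (4.3) defines antilinear maps of $\mathcal H$. They are antiunitary because $x$ and $y$ are.

> **Lemma 2.** *The maps (4.3) generate a representation of $S_4$ on $\mathcal H$, linear on even and antilinear on odd permutations.*

*Proof.* We check the Coxeter relations. The squares of the three maps send $[\alpha,\beta,\gamma,\delta]$ to
$$[x^2\alpha,\beta,\gamma,x^2\delta],\qquad[y^2\alpha,\beta,x^2\gamma,\delta],\qquad[\alpha,y^2\beta,y^2\gamma,\delta].$$
By (3.10), in each case the same phase occurs once in an antilinear slot and once in a linear slot, so it cancels. For the remaining relations, (4.3) and $xyx=yxy$ give
$$\begin{aligned}
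\tau_{12}\tau_{34},\ \ \tau_{34}\tau_{12}&:\quad[\alpha,\beta,\gamma,\delta]\mapsto[x\delta,y\gamma,y\beta,x\alpha],\\
\tau_{12}\tau_{23}\tau_{12},\ \ \tau_{23}\tau_{12}\tau_{23}&:\quad[\alpha,\beta,\gamma,\delta]\mapsto[xyx\alpha,x\beta,x\delta,x\gamma],\\
\tau_{23}\tau_{34}\tau_{23},\ \ \tau_{34}\tau_{23}\tau_{34}&:\quad[\alpha,\beta,\gamma,\delta]\mapsto[y\beta,y\alpha,xyx\gamma,y\delta].
\end{aligned}$$
∎

## 5 Invariance of the $6j$-symbols

The $6j$-symbol of the labelled tetrahedron (4.1) is the number
$$F(\alpha,\beta,\gamma,\delta):=\beta^*(\alpha^*\times1_r)\,\varphi_{p,q,r}\,(1_p\times\gamma)\,\delta=\beta^*K(\alpha,\gamma)\,\delta\in(t,t)=\mathbb C,\tag{5.1}$$
where for once we display the associativity constraint $\varphi$. The linear functional $\Phi$ on $\mathcal H$ considered in [4] is
$$\Phi[\alpha,\beta,\gamma,\delta]:=\sqrt{\frac{d_pd_qd_r}{d_t}}\;e_t\big(1_{\hat t}\times\beta^*K(\alpha,\gamma)\delta\big)e_t^*=\sqrt{d_pd_qd_rd_t}\;F(\alpha,\beta,\gamma,\delta).\tag{5.2}$$

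> **Proposition.** *The functional $\Phi$ is $S_4$-invariant: for all $h\in\mathcal H$ one has $\Phi(\tau h)=\Phi(h)$ if $\tau$ is even and $\Phi(\tau h)=\overline{\Phi(h)}$ if $\tau$ is odd.*

*Proof.* Write $K=K(\alpha,\gamma)$ and put
$$T(\alpha,\beta,\gamma,\delta):=\langle\beta,K\delta\rangle=\langle K^*\beta,\delta\rangle=d_t\,F(\alpha,\beta,\gamma,\delta).$$
Then
$$\Phi[\alpha,\beta,\gamma,\delta]=\sqrt{d_pd_qd_rd_td_ud_v}\;T(\alpha^\circ,\beta^\circ,\gamma^\circ,\delta^\circ).$$
The square root is the same for all the labellings in (4.3). By (3.9) it therefore suffices to show that the substitutions (4.3), with $X,Y$ in place of $x,y$, turn $T$ into its complex conjugate.

The arrows $K^*\beta\in(t,pv)$ and $K\delta\in(t,ur)$ are themselves basic intertwiners. Inserting them in (3.1) gives
$$\begin{aligned}
X(K^*\beta)&=(1_{\hat p}\times\beta^*)(1_{\hat p}\times\alpha^*\times1_r)(e_p^*\times\gamma)=K(X\alpha,\beta)^*\gamma,\\
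Y(K\delta)&=(\delta^*\times1_{\hat r})(1_p\times\gamma^*\times1_{\hat r})(\alpha\times c_r)=K(\delta,Y\gamma)\,\alpha.
\end{aligned}\tag{5.3}$$
Now (5.3), (3.6) and Lemma 1 yield
$$\begin{aligned}
T(X\alpha,\gamma,\beta,X\delta)&=\langle X(K^*\beta),X\delta\rangle=\langle\delta,K^*\beta\rangle,\\
T(Y\alpha,\delta,X\gamma,\beta)&=\langle\delta,K(Y\alpha,X\gamma)\beta\rangle=\langle\delta,K^*\beta\rangle,\\
T(\delta,Y\beta,Y\gamma,\alpha)&=\langle Y\beta,Y(K\delta)\rangle=\langle K\delta,\beta\rangle.
\end{aligned}$$
Each right side equals $\overline{T(\alpha,\beta,\gamma,\delta)}$. ∎

Written out for the $6j$-symbols, the three generating symmetries are
$$\frac{\overline{F(\alpha,\beta,\gamma,\delta)}}{\sqrt{d_ud_v}}=\frac{F(x\alpha,\gamma,\beta,x\delta)}{\sqrt{d_qd_t}}=\frac{F(y\alpha,\delta,x\gamma,\beta)}{\sqrt{d_pd_r}}=\frac{F(\delta,y\beta,y\gamma,\alpha)}{\sqrt{d_qd_t}}.\tag{5.4}$$
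Since $x$ and $y$ carry orthonormal bases to orthonormal bases, these are relations between matrix elements of $\varphi$. As stressed in [4], the bases on the faces must be transported along with the labels.

## A Appendix

We record two consequences of Lemma 1 for the fusion coefficients $N^p_{qr}=\dim(p,qr)$. Neither was used above.

If $\alpha_1,\dots,\alpha_n\in(p,qr)$ satisfy $\alpha_i^*\alpha_j=\delta_{ij}$, then $P=\sum_i\alpha_i\alpha_i^*$ is a projection, and
$$n\,d_p=\sum_i\|X\alpha_i\|^2=d_r\,(e_q\times1_r)(1_{\hat q}\times P)(e_q^*\times1_r)\le d_qd_r.\tag{A.1}$$
So every summand of $\mathcal H$ is finite-dimensional.

If $q=\hat q$ and $\chi_q=-1$, then $y$ is an antiunitary map of $(p,pq)$ with square $-1$. Hence $N^p_{pq}$ is even; compare [10]. Section 6 of the arXiv version of [4] asserts that this coefficient vanishes. That assertion plays no part in the $S_4$-symmetry, and Mason [11] has shown that it can fail. A small example, from [12], is the representation category of $\mathbb F_3^2\rtimes Q_8$. Let $p$ be the eight-dimensional irreducible representation induced from a nontrivial character of $\mathbb F_3^2$, and let $q$ be the two-dimensional pseudoreal representation of $Q_8$. Since $q$ is trivial on $\mathbb F_3^2$, we have $p\times q\cong p\oplus p$, so $N^p_{pq}=2$.
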